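\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\bX}{\mathbb X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\hA}{\widehat A}
\newcommand{\tu}{\widetilde u}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\Cub}{C_{\mathrm{ub}}}
\newcommand{\re}{\mathrm{Re}\,}
\allowdisplaybreaks

\title{Nonlinear stability of planar fronts and convergence to the Wulff shape in the bidomain equation}
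\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the bidomain Allen--Cahn equation in $\R^d$, $d\ge2$, which is nonlocal and has no comparison principle. We prove that spectrally stable planar fronts are nonlinearly stable under all small bounded perturbations, and asymptotically stable under those that vanish at infinity. If the fronts are spectrally stable in every direction, then the solution generated by a large, uniformly convex stimulus converges uniformly to a front that has the Wulff shape, up to a logarithmic delay and a bounded shift depending on the direction. This proves a prediction of Mori and Matano in that regime. The main tool is a large-scale Schauder estimate, which restores the maximum principle for the interface up to errors that are integrable in time.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

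The bidomain system describes the electrical activation of cardiac tissue. For a bistable ionic current $f$ it reads
\begin{equation}\label{bidomain}
u_t=\nabla\cdot(A_i\nabla u_i)+f(u),\qquad \nabla\cdot(A_i\nabla u_i+A_e\nabla u_e)=0,\qquad u=u_i-u_e,
\end{equation}
where $x\in\R^d$, $d\ge2$, and the conductivities $A_i,A_e$ are constant positive definite matrices. After elimination of $u_i$ and $u_e$ it becomes
\begin{equation}\label{eq}
u_t=-\cL u+f(u),
\end{equation}
where $\cL$ is the Fourier multiplier with symbol $Q=Q_iQ_e/(Q_i+Q_e)$ and $Q_{i/e}(\xi)=\xi\cdot A_{i/e}\xi$.

For proportional conductivities, \eqref{eq} is the Allen--Cahn equation in suitable coordinates. In that case planar fronts are stable under bounded perturbations \cite{MNT}, and spreading solutions converge to a spherical front with a logarithmic delay \cite{Ya,Ro,RR}. For anisotropic Allen--Cahn equations with a comparison principle the sphere is replaced by the Wulff shape \cite{MMN1}. For non-proportional conductivities the heat kernel of $\cL$ changes sign and decays only algebraically, and much less is known. Mori and Matano \cite{MM} analyzed the spectrum of planar fronts in $\R^2$, found that they can be unstable, and predicted that spreading fronts approach the Wulff shape. The prediction was tested numerically in \cite{MMNS}. Matano, Mori and Nara \cite{MMN2} derived nonlinear stability and instability from the spectrum on a strip of finite width. In the whole plane the spectrum reaches the origin. There Latushkin and Pogan \cite{LP} proved that the linearized semigroup is bounded on $L^2(\R^2)$ under a sufficient condition for spectral stability from \cite{MM}.

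We are not aware of a nonlinear stability theorem for \eqref{eq} in the whole space, or of any proof of the Wulff prediction for non-proportional conductivities. In this paper both are obtained from spectral stability alone. We begin with the assumptions on the equation.

\smallskip
\noindent{\bf Hypothesis (H1).} The symbol $Q$ is smooth and positive on $\R^d\setminus\{0\}$, even, and homogeneous of degree two. The function $f$ is smooth, $f(0)=f(1)=0$, $f'(0)<0$, $f'(1)<0$, and for some $a\in(0,1)$ one has $f<0$ on $(0,a)$ and $f>0$ on $(a,1)$.
\smallskip

Let $c$ and $w$ be the speed and the decreasing profile determined by $w''+cw'+f(w)=0$, $w(-\infty)=1$, $w(+\infty)=0$. We set
\[
\vp=\sqrt Q,\qquad \bF=\{\vp=1\},\qquad p(n)=\nabla\vp(n),\qquad \Phi(n)=\nabla^2\vp(n),\qquad \vp^\circ(x)=\max_{n\in\bF}n\cdot x .
\]
The hypersurface $\bF$ bounds the \emph{Frank diagram}, and $\cW=\{\vp^\circ\le1\}$ is the \emph{Wulff shape}. By homogeneity, $p(n)\cdot n=1$ and $\Phi(n)n=0$ on $\bF$.

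Every $n\in\bF$ gives a planar front $w(n\cdot x-ct)$. Choose an orthonormal basis $e_1,\dots,e_{d-1}$ of $n^\perp$ and introduce moving coordinates $(z,y)\in\R\times\R^{d-1}$ by
\begin{equation}\label{chart}
x=(ct+z)\,p(n)+\textstyle\sum_j y_je_j .
\end{equation}
Then $z=n\cdot x-ct$, the dual variables are $\xi_0=\xi\cdot p(n)$ and $k_j=\xi\cdot e_j$, and \eqref{eq} becomes
\begin{equation}\label{moving}
u_t=u_{zz}+cu_z+f(u)-Ru,
\end{equation}
where $R$ has symbol $R_n(\xi_0,k)=Q(\xi)-\xi_0^2$. The Fourier transform in $y$ turns the linearization at $w$ into the family
\[
\hA_n(k)=\hA_0-R_n(-\mathrm i\partial_z,k),\qquad \hA_0=\partial_z^2+c\partial_z+f'(w),\qquad k\in\R^{d-1}.
\]

\noindent{\bf Hypothesis (H2).} The set $\cN\subseteq\bF$ is compact, and there is $\theta>0$ such that the spectrum of $\hA_n(k)$ on $L^2(\R)$ lies in $\{\re\lambda\le-\theta|k|^2\}$ for all $n\in\cN$ and $k\in\R^{d-1}$.
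\smallskip

A slowly curved front is expected to look like $w(\zeta)$, where the phase $\zeta$ obeys the eikonal-curvature law $\zeta_t+c=\Phi(\nabla\zeta):\nabla^2\zeta$, $\vp(\nabla\zeta)=1$; see \cite{BCP} for the formal derivation. We work with approximate solutions of this law.

\begin{definition}\label{adm}
Let $C_0,\rho\ge1$ and $\varrho=\rho+t$. A function $\zeta\in C^\infty(\R^d\times[0,\infty))$ is a \emph{$(C_0,\rho)$-admissible phase} if
\begin{enumerate}
\item[(i)] $|\partial^\beta\zeta|\le C_0\varrho^{1-|\beta|}$ for all space-time derivatives of order $1\le|\beta|\le8$;
\item[(ii)] in the \emph{tube} $\{|\zeta|\le\varrho/C_0\}$ one has $\nabla\zeta\in\cN$ and $|\nabla^j(\zeta_t+c)|\le C_0\varrho^{-1-j}$ for $j=0,1$;
\item[(iii)] $|\zeta_t+c-\Phi(\nabla\zeta):\nabla^2\zeta|\le C_0\varrho^{-3/2}$ wherever $|\zeta|\le1$.
\end{enumerate}
\end{definition}

Our main theorem says that every such phase is followed by true solutions for all time.

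\begin{theorem}\label{t1}
Assume Hypotheses (H1)--(H2) and fix $C_0$. There are $\eps_0,C>0$ with the following property. If $\zeta$ is a $(C_0,\rho)$-admissible phase, $u_0\in\Cub(\R^d)$, and
\[
\eps:=\|u_0-w(\zeta(\cdot,0))\|_\infty+\rho^{-1/10}\le\eps_0,
\]
then the solution of \eqref{eq} with datum $u_0$ is global, and $\|u(\cdot,t)-w(\zeta(\cdot,t))\|_\infty\le C\eps$ for all $t\ge0$.
\end{theorem}

The proof also gives an evolution equation for the remaining displacement of the interface (Lemma~\ref{phase}). It has two applications. The first concerns planar fronts.

\begin{theorem}\label{t2}
Assume Hypotheses (H1)--(H2) with $\cN=\{n\}$. There are $\eps_0,C>0$ such that, if $u_0\in\Cub(\R^d)$ and $\eps:=\|u_0-w(n\cdot x)\|_\infty\le\eps_0$, then the solution is global and
\[
\|u(\cdot,t)-w(n\cdot x-ct)\|_\infty\le C\eps\quad\text{for all }t\ge0 .
\]
If also $u_0(x)-w(n\cdot x)\to0$ as $|x|\to\infty$, then the left-hand side tends to zero as $t\to\infty$.
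\end{theorem}

The second concerns spreading fronts. Let $\mathcal K$ be a compact convex body with smooth boundary of positive Gauss curvature, and let $S_0$ be its support function. The anisotropic signed distance to the boundary of $\rho\mathcal K$ is $d_\rho(x)=\max_{n\in\bF}\big(n\cdot x-\rho S_0(n)\big)$. Let $U_0:\R\to[0,1]$ be any smooth function equal to $1$ near $-\infty$ and to $0$ near $+\infty$. Thus $U_0(d_\rho)$ is a compactly supported stimulus of shape $\rho\mathcal K$.

\begin{theorem}\label{t3}
Assume Hypotheses (H1)--(H2) with $\cN=\bF$, and let $c>0$. Given $\mathcal K$ and $U_0$, there are $\rho_*,\eps_*>0$ such that the following holds. If $\rho\ge\rho_*$, $u_0\in\Cub(\R^d)$ and $\|u_0-U_0(d_\rho)\|_\infty\le\eps_*$, then the solution is global, and for some continuous function $s_\infty$ on the unit sphere
\begin{equation}\label{wulff}
\lim_{t\to\infty}\ \sup_{x\ne0}\Big|u(x,t)-w\Big(\vp^\circ(x)-ct+\frac{d-1}{c}\log t+s_\infty\Big(\frac x{|x|}\Big)\Big)\Big|=0 .
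\end{equation}
\end{theorem}

In particular, for large $t$ each level set $\{u=\lambda\}$, $0<\lambda<1$, stays at bounded distance from $(ct-\frac{d-1}c\log t)\,\partial\cW$, whatever the shape of $\mathcal K$.

Next we discuss when (H2) holds. For $d=2$, the condition assumed in \cite[Proposition 1.4]{LP} implies (H2) for the direction considered, by \cite[Remark 5.3]{LP}. The following is a version of that condition, which is due to \cite{MM}, in any dimension. Put
\[
m_-(k)=\inf_{\xi_0}R_n(\xi_0,k),\quad m_+(k)=\sup_{\xi_0}R_n(\xi_0,k),\quad \varkappa(n)=\inf_{k\ne0}\frac{m_-(k)}{m_+(k)},\quad M=\sup_{t\ge0}\|e^{t\hA_0}\|_{L^2\to L^2}.
\]
The number $\varkappa(n)\le1$ depends only on $Q$ and $n$, while $M<\infty$ depends only on $f$.

\begin{proposition}\label{p4}
Assume Hypothesis (H1). If $\cN$ is compact and $\min_{\cN}\varkappa>\frac{M-1}{M+1}$, then (H2) holds. In particular, (H2) holds in each of the following cases:
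\begin{enumerate}
\item[(i)] $f$ is arbitrary, $\cN=\bF$, and $(A_i,A_e)$ is close enough to a proportional pair;
\item[(ii)] $Q$ is arbitrary; at every $n\in\cN$ the surface $\bF$ has positive principal curvatures and meets its tangent hyperplane only at $n$; and $f(u)=u(1-u)(u-a)$ with $a$ close enough to $\frac12$.
\end{enumerate}
\end{proposition}

By (ii), Theorem~\ref{t3} applies to \emph{every} uniformly convex Frank diagram, with the cubic nonlinearity and $a<\frac12$ near $\frac12$. Section~\ref{s6} makes the range of $a$ explicit. Near proportional conductivities the stimulus need not be convex. Every proportional pair has $Q=|\xi|^2$ after a linear change of variables.

\begin{corollary}\label{c5}
Let $f$ satisfy (H1) with $c>0$, and let $(A_i^0,A_e^0)$ have symbol $|\xi|^2$. Let $u_0\in\Cub(\R^d)$ satisfy $\mathbf 1_{B_{R_1}}\le u_0\le\mathbf 1_{B_{R_2}}$, where $R_1$ is large enough depending on $f$ and $d$. Then \eqref{wulff} holds for all conductivities in a neighborhood of $(A_i^0,A_e^0)$, which may depend on $u_0$.
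\end{corollary}

These results do not settle the Wulff prediction in full. If the Frank diagram is not convex, then $\cW$ has corners and some planar fronts are unstable \cite{MM}. Theorems~\ref{t1} and~\ref{t2} still apply to the stable directions, but we prove nothing about spreading in that case. Nor do we treat all initial data for fixed conductivities.

The proof has three ingredients. The first is a bound on $e^{t\hA_n(k)}$ that is uniform in the parameters, in the spirit of \cite{LP}; we need it on $\Cub(\R)$ and with derivatives in $k$. The second is a local regularity theorem. A solution that is $\delta$-close to a planar front on a parabolic cylinder of size $r$ has an interface that solves a second order \emph{local} equation, up to an error $O(\delta r^{-9/4})$. The third is the maximum principle for that local equation. At time $t$ the curvature allows us to take $r=t^{9/20}$. The error is then $O(\delta t^{-81/80})$, which is integrable, and the argument closes.

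The splitting into a shifted front and a remainder goes back to Kapitula \cite{Ka}. For local reaction-diffusion systems the analogue of Theorem~\ref{t2} was recently proved by de Rijk and van Winden \cite{RW}. The viscous Hamilton--Jacobi equation for the interface and its Cole--Hopf transform appear there and in earlier work on scalar equations \cite{MNT}. The linear theory of \cite{RW} continues $k$ into the complex plane, whereas our family is not analytic at $k=0$. Inheriting regularity from a large-scale limit equation is an idea familiar from \cite{AL,Sa}.

\smallskip
\noindent{\bf Plan of the paper.} Section~\ref{s2} contains the linear estimates and Section~\ref{s3} the local regularity theorem. Theorem~\ref{t1} is proved in Section~\ref{s4}. Theorems~\ref{t2} and~\ref{t3} and Corollary~\ref{c5} are proved in Section~\ref{s5}, and Proposition~\ref{p4} in Section~\ref{s6}.

\smallskip
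\noindent{\bf A glossary of notation.} $\Cub$ is the space of bounded uniformly continuous functions, and $\bX=\Cub(\R)$. We write $\langle g,h\rangle=\int_\R gh\rmd z$, and we fix $\alpha=\frac14$. The relation $g\lesssim h$ means $g\le Ch$, where $C$ is independent of $n\in\cN$, of the basis $e_j$, and of the parameters $\delta,r,s,\rho,T$ below. In the coordinates \eqref{chart} we identify $\Phi(n)$ with its matrix on $n^\perp$, so that $\Phi:\nabla^2=\Phi:\nabla_y^2$.

\section{Norm estimates for the linearization along a planar front}\label{s2}

We use the following standard facts, see \cite{FM} and \cite[Section 5.4]{He}. The operator $\hA_0$ is sectorial on $\bX$ and on $L^2(\R)$. It has the simple eigenvalue $0$ with eigenfunction $w'$, and the rest of its spectrum lies in $\{\re\lambda<-\nu\}$ for some $\nu>0$. The adjoint eigenfunction is $\psi=e^{cz}w'/\langle e^{cz}w',w'\rangle$. The functions $w'$, $\psi$ and their derivatives are $O(e^{-\kappa|z|})$; below $\kappa>0$ may decrease from line to line. With $\Pi g=g-\langle g,\psi\rangle w'$ we have
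\begin{equation}\label{oneD}
\|e^{t\hA_0}\Pi\|_{\bX\to\bX}\lesssim e^{-\nu t},\qquad\langle w',\psi\rangle=1,\qquad\langle w'',\psi\rangle=-\langle w',\psi'\rangle=-\tfrac c2 .
\end{equation}

\subsection{Basic properties of the bidomain operator}

\begin{lemma}\label{kernel}
Assume Hypothesis (H1). The kernel $G_t$ of $e^{-t\cL}$ satisfies
\begin{equation}\label{heat}
|\nabla^jG_t(x)|\lesssim t^{-(d+j)/2}\big(1+|x|/\sqrt t\big)^{-d-2},\qquad j=0,1 .
\end{equation}
If $g$ is bounded together with three derivatives, then
\begin{equation}\label{local}
|\cL g(x)|\lesssim\|g\|_{C^3(B_1(x))}+\int_{|h|\ge1}|g(x+h)|\,|h|^{-d-2}\rmd h .
\end{equation}
The same bound holds for $R=\cL+\partial_z^2$.
\end{lemma}

\begin{proof}
Decompose $Q$ dyadically in $\xi$. The piece at $|\xi|\sim2^j$ has kernel $2^{j(d+2)}K(2^jx)$, where $K$ is a Schwartz function with vanishing moments. Applied to $g$, it gives $O(\min\{2^{2j},2^{-j}\})\|g\|_{C^3}$, and the sum of the pieces defines $\cL g$. The absolute values of the kernels sum to $O(|x|^{-d-2})$. Splitting $g$ by a cutoff at unit scale yields \eqref{local}. For $j\le0$ the dyadic pieces of $e^{-Q}-1$ obey the same kernel bounds, and away from the origin $e^{-Q}$ is a Schwartz function. This gives \eqref{heat} for $t=1$, and scaling gives the rest.
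\end{proof}

It follows in the usual way that \eqref{eq} is locally well posed in $\Cub(\R^d)$. Solutions are smooth with bounded derivatives for positive times, and they exist as long as they stay bounded. We also note that $\cL[g(\xi\cdot x)]=-Q(\xi)g''(\xi\cdot x)$ for functions $g$ of one variable.

We write $R(k)=R_n(-\mathrm i\partial_z,k)$ and $R'(k)=R(k)-k\cdot\Phi k$. Correspondingly, $R=-\Phi:\nabla_y^2+R'$.

\begin{lemma}\label{symbol}
Assume Hypothesis (H1). For $k\ne0$ and every multi-index $\beta$,
\begin{equation}\label{Rk}
\|\partial_k^\beta R(k)\|_{\bX\to\bX}+\|\partial_k^\beta R'(k)\|_{\bX\to\bX}\lesssim|k|^{2-|\beta|},\qquad
\|\partial_k^\beta R'(k)\|_{L^2\to\bX}\lesssim|k|^{5/2-|\beta|}.
\end{equation}
Moreover, $R'(k)$ is a convolution whose kernel has a finite first moment.
\end{lemma}

\begin{proof}
Since $Q=\vp^2$, the function $Q(\xi)-(p\cdot\xi)^2$ and its gradient vanish at $n$, and its Hessian there is $2\Phi(n)$. Hence the symbol of $R'$ satisfies $R'_n(1,k)=O(|k|^3)$ as $k\to0$. By evenness and homogeneity, $R'_n(\xi_0,k)=\xi_0^2R'_n(1,k/\xi_0)$. So for $|k|=1$ the smooth function $\xi_0\mapsto\partial_k^\beta R'_n(\xi_0,k)$ and its derivatives are $O(|\xi_0|^{-1})$ at infinity, and it is bounded in $H^2(\R)$. Its inverse Fourier transform $K$ therefore satisfies $K\in L^2$ and $(1+|z|)K\in L^1$. For general $k$ the kernel is $|k|^{3-|\beta|}K(|k|z)$, with $K$ taken at $k/|k|$. This proves the lemma.
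\end{proof}

\subsection{Uniform bounds for the family of semigroups}

\begin{lemma}\label{uniform}
Assume Hypotheses (H1)--(H2). Then $\Phi(n)$ is positive definite on $n^\perp$ for $n\in\cN$. Moreover, there is $\theta'>0$ such that for every $\beta$
\begin{equation}\label{semi}
\|\partial_k^\beta e^{t\hA_n(k)}\|_{\bX\to\bX}\lesssim|k|^{-|\beta|}e^{-\theta'|k|^2t},\qquad t\ge0,\ k\ne0,\ n\in\cN .
\end{equation}
\end{lemma}

\begin{proof}
First we transfer (H2) to $\bX$; a transfer of this kind was made on strips in \cite{MMN2}. Fix $k$ and $\lambda$ with $\re\lambda>-\theta|k|^2$, and put $\varpi(z)=(1+\eta^2(z-z_0)^2)^{-1/2}$. We have $|\varpi(z)/\varpi(z')-1|\le\eta|z-z'|$. By Lemma~\ref{symbol}, the operator $\varpi\hA_n(k)\varpi^{-1}-\hA_n(k)$ has norm $O(\eta)$ from $H^2$ to $L^2$, uniformly in $z_0$. For small $\eta$, therefore, $\lambda-\hA_n(k)$ is invertible on the weighted space $\varpi^{-1}L^2\supset\bX$, which as a set does not depend on $z_0$. If $g\in\bX$, the solution of $(\lambda-\hA_n(k))v=g$ satisfies
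\[
|v(z_0)|+|v'(z_0)|\le C\|\varpi v\|_{H^2}\le C\|\varpi g\|_{L^2}\le C\|g\|_\infty
\]
for all $z_0$. The equation then gives $v,v',v''\in\bX$. So $\lambda$ is in the resolvent set on $\bX$.

Next we prove \eqref{semi} for $\beta=0$. For small $|k|$, the operator $\hA_n(k)$ is a perturbation of $\hA_0$ of norm $O(|k|^2)$. Its spectrum in $\{\re\lambda\ge-\nu/2\}$ is one simple eigenvalue $\lambda(k)$ with a uniformly bounded projection, and by \eqref{Rk}
\[
\lambda(k)=-\langle R(k)w',\psi\rangle+O(|k|^4)=-k\cdot\Phi k+O(|k|^{5/2}).
\]
Since $\re\lambda(k)\le-\theta|k|^2$, the matrix $\Phi$ is positive definite. Integration of the resolvent along a fixed contour gives $\|e^{t\hA_n(k)}\|\lesssim e^{-\theta|k|^2t}+e^{-\nu t/2}$.

For large $|k|$, consider the multiplier $m(\xi_0)=e^{-tQ(\xi)}$. Its norm on $\bX$ is at most $C(\|m\|_2\|m'\|_2)^{1/2}$. For $|k|=1$ we have $Q\ge q_0(1+\xi_0^2)$ with $q_0>0$, and $|\partial_{\xi_0}Q|\lesssim1+|\xi_0|$. So this norm is at most $C(1+t)^{1/4}e^{-q_0t}$, and by scaling it is at most $Ce^{-q_0|k|^2t/2}$ for all $k$. The term $c\partial_z$ only adds a translation, and $f'(w)$ is a bounded perturbation. Hence $\|e^{t\hA_n(k)}\|\le Ce^{(C'-q_0|k|^2/2)t}$, which suffices for large $|k|$.

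The remaining parameters form a compact set. For each of them the semigroup is analytic with negative spectral bound, so $\|e^{t_1\hA_n(k)}\|<\frac12$ for some $t_1$. This inequality persists for nearby parameters, because $R(k)$ is continuous in norm. A finite covering completes the case $\beta=0$.

Finally, $\partial_ke^{t\hA_n(k)}=-\int_0^te^{(t-\tau)\hA_n(k)}\,\partial_kR(k)\,e^{\tau\hA_n(k)}\rmd\tau$. Iterating this identity and using \eqref{Rk}, we see that $\partial_k^\beta$ costs a factor $|k|^{-|\beta|}(1+|k|^2t)^{|\beta|}$. Decreasing $\theta'$ finishes the proof.
\end{proof}

\subsection{H\"older estimates in the transverse variables}

We regard functions of $(z,y)$ as $\bX$-valued functions of $y$. Let $[g]_{\alpha,B}$ be the H\"older seminorm on $B\subseteq\R^{d-1}$, and $[g]_{2+\alpha,B}=[\nabla_y^2g]_{\alpha,B}$. Given a scale $s\ge1$, we set
\begin{gather*}
\|g\|_{\alpha,B}=\sup_B\|g\|+s^\alpha[g]_{\alpha,B},\qquad \|g\|_{2,B}=\sum_{i\le2}s^i\sup_B\|\nabla_y^ig\|,\\
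\|g\|_{2+\alpha,B}=\|g\|_{2,B}+s^{2+\alpha}[g]_{2+\alpha,B}.
\end{gather*}
We omit $B$ when $B=\R^{d-1}$. A \emph{cutoff for} $B_s(y_0)$ is the rescaling of a fixed smooth function; it equals $1$ on $B_{s/2}(y_0)$ and is supported in $B_{3s/4}(y_0)$.

Let $\Delta_j$, $j\in\mathbb Z$, be a dyadic decomposition in $k$. For bounded $g$ and $\gamma\in\{\alpha,2+\alpha\}$, the seminorm $[g]_\gamma$ is comparable to $\sup_j2^{j\gamma}\|\Delta_jg\|_\infty$. Suppose that an operator family satisfies $\|\partial_k^\beta T(k)\|\lesssim b_j|k|^{-|\beta|}$ for $|k|\sim2^j$ and all $\beta$. Integration by parts shows that $T(-\mathrm i\nabla_y)\Delta_j$ has an operator valued kernel $K_j$ with vanishing moments, and that
\begin{equation}\label{Kj}
\|K_j(h)\|\lesssim b_j\,2^{j(d-1)}(1+2^j|h|)^{-N}\quad\text{for every fixed }N .
\end{equation}
Since $R_n(\xi_0,0)=0$, on bounded smooth functions we have $R=\sum_jR\Delta_j$, and similarly for $R'$. All functions in the next lemma are smooth with bounded derivatives.

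\begin{lemma}\label{holder}
Assume Hypotheses (H1)--(H2). Let $B$ be a ball of radius $s$ with cutoff $\chi$. Then
\begin{equation}\label{Rhol}
s^2\|Rg\|_\alpha\lesssim\|g\|_{2+\alpha},\qquad s^2\|[R,\chi]g\|_\alpha\lesssim\|g\|_{2,B}+\|g\|_\infty .
\end{equation}
If $V$ is compactly supported in $y$, vanishes at the initial time, and solves $V_t-\hA_0V+RV=F$ on a time interval of any length, then
\begin{equation}\label{schauder}
\sup_t[V]_{2+\alpha}\lesssim\sup_t[F]_\alpha .
\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{Kj} for $R$, with $b_j=2^{2j}$, are invariant under scaling, so in \eqref{Rhol} we may take $s=1$. The first inequality follows from $\|R\Delta_jg\|_\infty\lesssim2^{2j}\min\{\|g\|_\infty,2^{-j(2+\alpha)}[g]_{2+\alpha}\}$.

For the second, let $\chi_1$ be supported in $B$ and equal to $1$ near the support of $\chi$. We have $[R,\chi](1-\chi_1)g=-\chi R(1-\chi_1)g$. By \eqref{Kj} and the same bound for $\nabla K_j$ with an extra factor $2^j$, this is $O(\|g\|_\infty)$ in $C^1$. So we may assume that $\|g\|_{C^2(\R^{d-1})}\le1$. Put
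\[
F_j(y)=[R\Delta_j,\chi]g(y)=\int K_j(h)\big(\chi(y-h)-\chi(y)\big)g(y-h)\rmd h .
\]
The factor that multiplies $K_j(h)$ is a polynomial in $h$ plus $O(|h|^3)$, so $\|F_j\|_\infty\lesssim2^{-j}$. The same argument, with a remainder $O(|h|^2)$, applies to $\nabla F_j=[R\Delta_j,\nabla\chi]g+[R\Delta_j,\chi]\nabla g$ and gives $\|\nabla F_j\|_\infty\lesssim1$. Thus $\|F_j\|_\alpha\lesssim2^{-j(1-\alpha)}$ for $j\ge0$. For $j<0$ we simply have $\|F_j\|_{C^1}\lesssim2^{2j}$. Summation proves \eqref{Rhol}.

Finally, Duhamel's formula for each $k$, together with \eqref{semi} and \eqref{Kj}, gives
\[
\|\Delta_jV(t)\|_\infty\lesssim\int_0^\infty e^{-\theta''4^j\tau}\rmd\tau\ \sup_{t'}\|\Delta_jF(t')\|_\infty\lesssim2^{-j(2+\alpha)}\sup_{t'}[F(t')]_\alpha
\]
for some $\theta''>0$. This is \eqref{schauder}.
\end{proof}

\section{Large-scale regularity of nearly planar solutions}\label{s3}

In this section $n\in\cN$ is fixed and $x$ stands for $(z,y)$. Because $R$ is nonlocal, closeness to the planar front must be assumed on all of $\R^d$. It may deteriorate beyond a distance $r$, as measured by the weight
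\[
\Omega(x)=(1+|x|/r)^{5/2}(1+|z|)^{-5/4}.
\]

\begin{proposition}\label{reg}
Assume Hypotheses (H1)--(H2). There is $\delta_0>0$ such that the following holds for $r\ge100$ and $\delta\le\delta_0$. Let $u$ be a smooth solution of \eqref{moving} on $\R^d\times[-r^2,0]$ with bounded derivatives and $|u|\le2$. Suppose that $b=u-w(z)$ satisfies
\begin{equation}\label{flat}
|\nabla^jb|\le\delta\,\Omega\quad\text{on }\R^d\times[-r^2,0],\qquad 0\le j\le4,
\end{equation}
and that $\langle b(\cdot,0,0),\psi\rangle=0$. Then there is $q\in\R^{d-1}$ with $|q|\lesssim\delta r^{-1}$ such that, at $y=0$ and $t=0$,
\begin{gather}
|b|+|\nabla_y^2b|\lesssim\delta r^{-2},\qquad|\nabla_yb+w'q|\lesssim\delta r^{-9/4}\qquad\text{for }|z|\le r,\label{reg1}\\
\big|\langle b_t-\Phi:\nabla_y^2b,\psi\rangle\big|\lesssim\delta r^{-9/4}.\label{reg2}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: truncation.} Let $\chi_0(x)=\chi_*(z/r)\chi_*(|y|/r)$, where $\chi_*$ is smooth, equals $1$ on $[-1,1]$, and is supported in $[-2,2]$. Put $\bar b=\chi_0b$. Then $\|\bar b\|_{C^4}\lesssim\delta$ and $\|\bar b(\cdot,y,t)\|_{L^2}\lesssim\delta$. Moreover,
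\begin{equation}\label{trunc}
\bar b_t=\bar b_{zz}+c\bar b_z+f(w+\bar b)-f(w)-R\bar b+g,
\end{equation}
where
\[
g=[\chi_0,\partial_z^2+c\partial_z]b+\big\{\chi_0(f(w+b)-f(w))-(f(w+\bar b)-f(w))\big\}+[R,\chi_0]b .
\]
We claim that
\begin{equation}\label{g}
|g|+|\nabla_yg|\lesssim\delta r^{-9/4}\quad\text{for }|y|\le r/2\text{ and all }z .
\end{equation}
For such $y$ the first two terms of $g$ vanish unless $r\le|z|\le2r$, and there $|\nabla^jb|\lesssim\delta r^{-5/4}$. The first term has an extra factor $r^{-1}$, and the second is quadratic in $b$. Both satisfy \eqref{g}.

For the third term we apply \eqref{local} to $[R,\chi_0]b(x)=R\big((\chi_0-\chi_0(x))b\big)(x)$. The ball $B_{r/4}(x)$ contributes only if $r/2\le|z|\le3r$. In that case $|\nabla^jb|\lesssim\delta r^{-5/4}$ and $|\chi_0(x+h)-\chi_0(x)|\lesssim|h|/r$ on the ball, so the contribution is $O(\delta r^{-9/4})$. For the exterior of the ball, note that $\int_{B_L}\Omega\lesssim(L/r)^{5/2}L^{d-1}$ when $L\gtrsim r$. If $|z|\le3r$, summation over dyadic shells gives $O(\delta r^{-3})$. If $|z|>3r$, only $\bar b$ appears in the integral, and the bound is the same. The same argument applies to $\nabla_y[R,\chi_0]b=[R,\chi_0]\nabla_yb+[R,\nabla_y\chi_0]b$. This proves \eqref{g}.

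\smallskip
\emph{Step 2: modulation.} Write $w_\sigma=w(\cdot-\sigma)$. Since $\langle w_\sigma-w,\psi\rangle=-\sigma+O(\sigma^2)$, there is a unique small function $\sigma(y,t)$ such that
\[
w+\bar b=w_\sigma+v,\qquad\langle v,\psi\rangle=0 .
\]
Put $P(\sigma)=w_\sigma-w+\sigma w'$ and $V=\bar b-P(\sigma)=v-\sigma w'$. Then $\sigma=-\langle V,\psi\rangle$ and $v=\Pi V$. The functions $\sigma,v,V$ are $O(\delta)$ in $C^4$. By \eqref{trunc}, $\sigma_t$ is $O(\delta)$ in $C^1$ for $|y|\le r/2$. Since $w_\sigma$ solves the profile equation for each $y$, and $Rw=0$, equation \eqref{trunc} is equivalent to
\begin{equation}\label{V}
V_t-\hA_0V+RV=N+g,
\end{equation}
where
\[
N=\big\{f(w_\sigma+v)-f(w_\sigma)-f'(w)v\big\}-P'(\sigma)\sigma_t-RP(\sigma).
\]

\smallskip
\emph{Step 3: an estimate on one cylinder.} Consider a cylinder $\cQ=B_s(y_0)\times(t_0-s^2,t_0]$ with center $(y_0,t_0)$ and radius $s\ge1$, contained in $\mathcal C=B_{r/2}\times[-r^2,0]$. Norms over $\cQ$ are the norms over $B_s(y_0)$ at scale $s$, maximized in time. Set
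\[
E(\cQ)=\|V\|_{2+\alpha,\cQ}+s^2\|v\|_{\alpha,\cQ}+s^2\|\sigma_t\|_{\alpha,\cQ}.
\]
Let $\frac12\cQ$ be the cylinder with the same center and half the radius. We claim that if $E=E(\cQ)\le1$, then for every $\eta>0$
\begin{equation}\label{improve}
E(\tfrac12\cQ)\lesssim E_*:=E^2+\eta E+C_\eta\delta .
\end{equation}
Let $\chi(y,t)$ be the product of the cutoff for $B_s(y_0)$ and a cutoff in time at scale $s^2$. We take it equal to $1$ on $\frac12\cQ$ and to $0$ near $t=t_0-s^2$. Then $\widetilde V=\chi V$ solves
\[
\widetilde V_t-\hA_0\widetilde V+R\widetilde V=F:=\chi(N+g)+\chi_tV+[R,\chi]V .
\]
We estimate $s^2\|F\|_\alpha$ term by term, using that $\|\sigma\|_{2+\alpha,\cQ}\lesssim E$.

The braces in $N$ equal $v\int_0^1(f'(w_\sigma+\tau v)-f'(w))\rmd\tau$, so they contribute $O(E^2)$. The map $P:\R\to\bX$ is smooth with $P(0)=P'(0)=0$. Hence $P'(\sigma)\sigma_t$ contributes $O(E^2)$, and $\|P(\sigma)\|_{2+\alpha,\cQ}\lesssim E^2$. Writing $\chi R=R\chi-[R,\chi]$ and using \eqref{Rhol}, we see that $\chi RP(\sigma)$ contributes $O(E^2+\delta)$. By \eqref{g}, $\chi g$ contributes $O(s^{9/4}\delta r^{-9/4})=O(\delta)$. By \eqref{Rhol}, the last two terms of $F$ contribute $O(\|V\|_{2,\cQ}+\delta)$, and by interpolation $\|V\|_{2,\cQ}\le\eta E+C_\eta\delta$. Altogether $s^2\|F\|_\alpha\lesssim E_*$.

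Now \eqref{schauder}, the bound $\|\widetilde V\|_\infty\lesssim\delta$, and interpolation give $\|\widetilde V\|_{2+\alpha}\lesssim E_*$. By \eqref{Rhol} it follows that $s^2\|F-R\widetilde V\|_\alpha\lesssim E_*$. Projecting the equation for $\widetilde V$, we get
\[
(\chi v)_t=\hA_0(\chi v)+\Pi(F-R\widetilde V),\qquad(\chi\sigma)_t=-\langle F-R\widetilde V,\psi\rangle .
\]
By \eqref{oneD}, both $s^2\|\chi v\|_\alpha$ and $s^2\|(\chi\sigma)_t\|_\alpha$ are $O(E_*)$. This proves \eqref{improve}.

\smallskip
\emph{Step 4: induction on scales.} Call a cylinder \emph{interior} if the cylinder with the same center and ten times the radius lies in $\mathcal C$. Let $E_s$ be the supremum of $E(\cQ)$ over interior cylinders of radius $s$. By Step 2, $E_1\lesssim\delta$.

Let $\frac12\cQ$ be interior of radius $2s$. Then every point of $\cQ$ is the center of an interior cylinder of radius $s$, so $E(\cQ)\lesssim E_s$. We apply \eqref{improve} with a small fixed $\eta$. This yields a constant $C_1$ such that $E_1\le C_1\delta$ and
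\[
E_{2s}\le C_1E_s^2+\tfrac14E_s+C_1\delta\qquad\text{whenever }E_s\le1/C_1 .
\]
If $8C_1^2\delta_0\le1$, induction gives $E_s\le2C_1\delta$ for all dyadic $s\le r/20$.

\smallskip
\emph{Step 5: conclusion.} Take the dyadic $s\in(r/40,r/20]$ and the cylinder centered at $(0,0)$. At $t=0$ we obtain, on $B_s(0)$,
\begin{equation}\label{bounds}
r|\nabla\sigma|+r^2|\nabla^2\sigma|+r^2\|v\|\lesssim\delta,\qquad[\sigma]_{2+\alpha}+[v]_\alpha+[v]_{2+\alpha}\lesssim\delta r^{-9/4}.
\end{equation}
Interpolation on the unit ball gives $\|\nabla_yv\|+\|\nabla_y^2v\|\lesssim\delta r^{-9/4}$ at $y=0$. The assumption $\langle b(\cdot,0,0),\psi\rangle=0$ gives $|\sigma(0,0)|\lesssim\delta e^{-\kappa r}$. Since $\bar b=w_\sigma-w+v$, the estimates \eqref{reg1} hold for $\bar b$ and all $z$, with $q=\nabla\sigma(0,0)$. So they hold for $b$ when $|z|\le r$.

Pair \eqref{trunc} with $\psi$ at $y=0$, $t=0$. Using $\langle\hA_0\bar b,\psi\rangle=0$, the bound $|\bar b|\lesssim\delta r^{-2}$ and \eqref{g}, we find
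\[
\langle\bar b_t-\Phi:\nabla_y^2\bar b,\psi\rangle=-\langle R'\bar b,\psi\rangle+O(\delta r^{-9/4}).
\]
Let $\chi$ be the cutoff for $B_s(0)$, and split $\bar b=\chi v+\chi(w_\sigma-w)+(1-\chi)\bar b$. The map $\sigma\mapsto w_\sigma-w$ is smooth with values in $L^2\cap\bX$. We use \eqref{Kj} with both bounds in \eqref{Rk}, together with \eqref{bounds}. At $y=0$ this gives
\begin{align*}
\|R'\Delta_j(\chi v)\|&\lesssim2^{2j}\min\{2^{-j/4},2^{-9j/4}\}\,\delta r^{-9/4},\\
\|R'\Delta_j(\chi(w_\sigma-w))\|&\lesssim\min\{2^{5j/2},2^{2j}\}\,2^{-9j/4}\,\delta r^{-9/4},\\
\|R'\Delta_j((1-\chi)\bar b)\|&\lesssim2^{5j/2}(1+2^jr)^{-3}\,\delta .
\end{align*}
Each of the three sums over $j\in\mathbb Z$ is $O(\delta r^{-9/4})$, so \eqref{reg2} holds for $\bar b$. Finally, \eqref{local} and \eqref{flat} give $|b_t|+|\nabla^2b|\lesssim\delta(1+|z|)^{5/2}$ on the line $y=0$. Replacing $\bar b$ by $b$ therefore costs only $O(\delta e^{-\kappa r})$.
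\end{proof}

\section{Stability of slowly curved fronts}\label{s4}

In this section we assume Hypotheses (H1)--(H2) and fix a $(C_0,\rho)$-admissible phase $\zeta$. Constants may depend on $C_0$. We write $\tu=u-w(\zeta)$ and make the a priori assumption
\begin{equation}\label{apriori}
\|\tu(\cdot,t)\|_\infty\le\delta\quad\text{for }0\le t\le T,\qquad\rho^{-1/10}\le\delta\le\delta_1,
\end{equation}
where $\delta_1$ is a small constant.

In the tube we write $p=p(\nabla\zeta)$ and $\Phi=\Phi(\nabla\zeta)$. Differentiating $\vp(\nabla\zeta)=1$ gives $\nabla^2\zeta\,p=0$. So along each \emph{normal line} $\tau\mapsto x+\tau p$ the gradient $\nabla\zeta$ is constant and $\zeta$ grows at unit rate, as long as the line remains in the tube.

\subsection{Estimates away from the interface}

\begin{lemma}\label{bulk}
The residual $\mathcal E=\partial_tw(\zeta)+\cL w(\zeta)-f(w(\zeta))$ satisfies $|\nabla^j\mathcal E|\lesssim\varrho^{-1}\log(1+\varrho)$ for $j\le3$. Under \eqref{apriori},
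\begin{equation}\label{Xi}
|\nabla^j\tu|\lesssim\delta\,\Xi,\qquad\Xi:=(1+|\zeta|)^{-5/4}+(1+t)^{-3/4},\qquad j\le4,\quad 1\le t\le T .
\end{equation}
\end{lemma}

\begin{proof}
Fix $(x,t)$, and let $\ell$ be the affine function tangent to $\zeta(\cdot,t)$ at $x$. By the profile equation,
\[
\mathcal E=\big[\zeta_tw'(\zeta)+cw'(\ell)\big]-\big[f(w(\zeta))-f(w(\ell))\big]+(1-Q(\nabla\ell))w''(\ell)+\cL\big[w(\zeta)-w(\ell)\big].
\]
At $x$ the first three terms and their derivatives up to order three are $O(\varrho^{-1})$. In the tube this follows from Definition~\ref{adm}(i)--(ii), and outside it from the exponential decay of $w'$. The derivatives of $w(\zeta)-w(\ell)$ up to order six are $O(\min\{1,(1+|h|^2)/\varrho\})$ at $x+h$. So \eqref{local} bounds the last term as claimed. In particular $|\nabla^j\mathcal E|\lesssim\delta(1+t)^{-3/4}$.

Let $S$ be the supremum of $|\tu|/\Xi$ over $\R^d\times[0,T]$, which is finite. Consider a point with $\zeta(x,t)\ge0$. With $\mu=-f'(0)>0$ we have
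\[
\tu_t+\cL\tu+\mu\tu=F:=\big(f'(w(\zeta))+\mu\big)\tu+O(\tu^2)-\mathcal E .
\]
The first term of $F$ is $O(\delta e^{-\kappa\max\{\zeta,0\}})$. Since $\zeta$ is Lipschitz in space and time,
\[
|F(x',t')|\lesssim(\delta+\delta S)\,(1+|x-x'|+|t-t'|)^{5/4}\,\Xi(x,t).
\]
By \eqref{heat}, $\int|G_\tau(h)|(1+|h|+\tau)^{5/4}\rmd h\lesssim(1+\tau)^{5/4}$. Duhamel's formula with the kernel $e^{-\mu\tau}G_\tau$ gives $|\tu(x,t)|\lesssim(\delta+\delta S)\Xi(x,t)$. Points with $\zeta\le0$ are treated in the same way, with $\mu=-f'(1)$. Thus $S\lesssim\delta+\delta S$, and so $S\lesssim\delta$.

For the derivatives we use $\int|\nabla G_\tau(h)|(1+|h|)^{5/4}\rmd h\lesssim\tau^{-1/2}$ for $\tau\le1$. We apply Duhamel's formula over time intervals of length $\frac14$ to $\nabla^j\tu$, successively for $j=0,1,2,3$. Each application gains one derivative and preserves the weight $\Xi$.
\end{proof}

Let $t_*$ be a large constant. For $t_*\le t_0\le T$ we put $r=t_0^{9/20}$ and $\varrho=\rho+t_0$. Then $100\le r$, $r^2\le t_0/2$, and
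\begin{equation}\label{scales}
r^2/\varrho\le\varrho^{-1/10}\le\delta .
\end{equation}
Given $x_0$ in the tube at time $t_0$, the \emph{chart at} $(x_0,t_0)$ is the coordinate system \eqref{chart} for $n=\nabla\zeta(x_0,t_0)$, with its origin moved to $(x_0,t_0)$.

\begin{lemma}\label{charts}
Assume \eqref{apriori} and $|\zeta(x_0,t_0)|\lesssim\delta$. Then, in the chart at $(x_0,t_0)$, the function $b=u-w(z)$ satisfies \eqref{flat} with $C\delta$ in place of $\delta$.
\end{lemma}

\begin{proof}
For $t_0-r^2\le t\le t_0$ the spatial origin of the chart is $X=x_0+c(t-t_0)p(n)$. This point lies on the normal line through $x_0$, and by \eqref{scales} it stays in the tube between the times $t$ and $t_0$. Thus $\zeta(X,t_0)=\zeta(x_0,t_0)+c(t-t_0)$ and $\nabla\zeta(X,t_0)=n$. Definition~\ref{adm}(ii) then gives
\[
\zeta(X,t)=\zeta(x_0,t_0)+O(r^2/\varrho),\qquad\nabla\zeta(X,t)=n+O(r^2/\varrho^2).
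\]
Now use the chart variable $x=(z,y)$, and put $e=\zeta-z$ and $D=\delta(1+|x|/r)^2$. Taylor's formula and \eqref{scales} give $|\nabla^je|\le C_2D$ for $j\le4$.

We have $b=\tu+(w(z+e)-w(z))$. The term $\tu$ is controlled by \eqref{Xi}, because
\[
(1+|\zeta|)^{-5/4}\le(1+|e|)^{5/4}(1+|z|)^{-5/4}\lesssim\Omega,\qquad(1+t)^{-3/4}\lesssim r^{-5/4}\lesssim\Omega .
\]
The derivatives of $w(z+e)-w(z)$ up to order four are $O(De^{-\kappa|z|})$ where $|z|\ge2C_2D$, and they are $O(\min\{D,1\})$ everywhere. Where $|z|\le2C_2D$ we have
\[
\delta\Omega=D\,(D/\delta)^{1/4}(1+|z|)^{-5/4}\gtrsim\min\{D,1\}.
\]
In both regions the derivatives are $O(\delta\Omega)$, proving the lemma.
\end{proof}

\subsection{The equation for the interface}

We locate the interface by an orthogonality condition on normal lines. For $|\zeta(x,t)|\le1$ and $1\le t\le T$, let
\[
J(x,t)=\int_\R\big(u(x+\tau p(x,t),t)-w(\tau)\big)\psi(\tau)\rmd\tau .
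\]
Up to errors $O(\|\tu(\cdot,t)\|_\infty+\rho^{-1/10})$, we have $J=\langle w(\cdot+\zeta)-w,\psi\rangle$ and $p\cdot\nabla J=\langle w'(\cdot+\zeta),\psi\rangle$. The last expression is positive. Hence $J$ has exactly one zero with $|\zeta|\le1$ on each normal line. Let $\Sigma_t$ be the set of these zeros. Let $H$ be the function on the tube that equals $\zeta$ on $\Sigma_t$ and is constant along normal lines. It is smooth by the implicit function theorem, and
\begin{equation}\label{Hsmall}
|H(\cdot,t)|\lesssim\|\tu(\cdot,t)\|_\infty+\rho^{-1/10}\lesssim\delta .
\end{equation}
We also introduce the local operator $\cP=\partial_t+cp\cdot\nabla-\Phi:\nabla^2$.

\begin{lemma}\label{phase}
Assume \eqref{apriori}, and let $t_*\le t\le T$ and $r=t^{9/20}$. On $\Sigma_t$ we have $|\nabla H|\lesssim\delta r^{-1}$, the restriction of $\nabla^2H$ to $(\nabla\zeta)^\perp$ is $O(\delta r^{-2})$, and
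\begin{equation}\label{HJ}
\big|\cP H-\tfrac c2\,\Phi\nabla H\cdot\nabla H\big|\lesssim\delta\,t^{-81/80}.
\end{equation}
Moreover,
\begin{equation}\label{profile}
|u-w(\zeta-H)|\lesssim\delta t^{-9/16}\ \text{ in the tube},\qquad|\tu|\lesssim\delta t^{-9/16}\ \text{ outside it}.
\end{equation}
\end{lemma}

\begin{proof}
We work in the chart at a point of $\Sigma_t$. There $\langle b(\cdot,0,0),\psi\rangle=J=0$, so Proposition~\ref{reg} applies by Lemma~\ref{charts}. The symbol $\approx$ will mean equality at the origin up to $O(\delta r^{-9/4})=O(\delta t^{-81/80})$.

Let $J^0$ be defined like $J$, but with the direction $p$ frozen at its value at the origin. The first derivatives of $p$ are $O(\varrho^{-1})$ and belong to the range $n^\perp$ of $\Phi$. Its second derivatives are $O(\varrho^{-2})$. By \eqref{reg1}, the derivatives of $u$ in directions from $n^\perp$ are $O(\delta r^{-1})$ on the axis $y=0$, for $|z|\le r$. In the chain rule, a further $z$-derivative can be moved onto $\psi$, and a further $y$-derivative is covered by \eqref{reg1}. So at the origin the first derivatives and the second spatial derivatives of $J$ and $J^0$ differ by $O(\delta r^{-1}\varrho^{-1}+\varrho^{-2})=O(\delta r^{-3})$. From \eqref{reg1}, \eqref{reg2} and \eqref{oneD} we now obtain
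\begin{gather*}
J_z=1+O(\delta r^{-2}),\qquad J_{zz}=-\tfrac c2+O(\delta r^{-2}),\qquad\nabla_y^2J=O(\delta r^{-2}),\\
\nabla_yJ\approx-q,\qquad\nabla_yJ_z\approx\tfrac c2q,\qquad J_t\approx\Phi:\nabla_y^2J .
\end{gather*}
Near the origin the interface is a graph $z=Y(y,t)$. Differentiating $J(Y,y,t)=0$, we get $\nabla Y\approx q$, $|\nabla^2Y|+|Y_t|\lesssim\delta r^{-2}$, and
\[
J_z\,(Y_t-\Phi:\nabla^2Y)=-J_t+\Phi:\nabla_y^2J+2\Phi\nabla_yJ_z\cdot\nabla Y+J_{zz}\Phi\nabla Y\cdot\nabla Y\approx\tfrac c2\,\Phi q\cdot q .
\]

Next we differentiate $H(Y,y,t)=\zeta(Y,y,t)$. At the origin $\zeta_z=1$, $\nabla_y\zeta=0$ and $\nabla\zeta_z=0$. The identity $p\cdot\nabla H=0$ gives $H_z=H_{zz}=0$ and $\nabla_yH_z=O(|\nabla H|/\varrho)$. Hence, in the chart,
\[
\nabla_yH=\nabla Y,\qquad H_t=\zeta_t+Y_t,\qquad\nabla_y^2H=\nabla_y^2\zeta+\nabla^2Y+O(|\nabla Y|^2/\varrho).
\]
This gives the bounds on the derivatives of $H$. At the origin of the chart $\cP=\partial_t-\Phi:\nabla_y^2$, and $\cP\zeta=O(\varrho^{-3/2})\approx0$ by Definition~\ref{adm}(iii). Thus $\cP H\approx Y_t-\Phi:\nabla^2Y$, which proves \eqref{HJ}.

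On the axis of the chart, inside the tube, we have $z=\zeta-H$. So \eqref{profile} follows from \eqref{reg1} where $|z|\le r$. Elsewhere it follows from \eqref{Xi} and \eqref{Hsmall}, since $r^{-5/4}=t^{-9/16}$.
\end{proof}

We can now apply the maximum principle to the interface.

\begin{proof}[Proof of Theorem~\ref{t1}]
Assume \eqref{apriori}, and let $t_*\le t_1\le T$. We claim that
\begin{equation}\label{max}
\sup_{\Sigma_t}|H|\le\sup_{\Sigma_{t_1}}|H|+C\delta\,t_1^{-1/80},\qquad t_1\le t\le T .
\end{equation}
For $0<\eta<1$ and either sign, consider the function
\[
\Theta=\pm H-C_3\delta\int_{t_1}^t\tau^{-81/80}\rmd\tau-\eta\big(\sqrt{1+|x|^2}+C_3(t-t_1)\big)
\]
on the closed set $\{(x,t):x\in\Sigma_t,\ t_1\le t\le T\}$. It attains its maximum. Suppose that this happens at a time $t_0>t_1$. In the chart at the maximum point, restrict $\Theta$ to the graph $z=Y(y,t)$. The $y$-gradient of the restriction vanishes, its $y$-Hessian is nonpositive, and its time derivative is nonnegative. By the identities in the proof of Lemma~\ref{phase} and the positivity of $\Phi$, this gives
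\[
|\nabla H|\le C\eta,\qquad\pm\cP H\ge C_3\delta t_0^{-81/80}+(C_3-C)\eta .
\]
If $C_3$ is a large constant, this contradicts \eqref{HJ}. So the maximum is attained at time $t_1$. Letting $\eta\to0$ proves \eqref{max}.

By Lemma~\ref{bulk} and Gronwall's inequality, for every $t_1$ there is $C(t_1)\ge1$ such that $\|\tu(\cdot,t)\|_\infty\le C(t_1)\eps$ on $[0,t_1]$, provided $\eps$ is small. We combine this with \eqref{Hsmall} at time $t_1$, \eqref{max} and \eqref{profile}. Under \eqref{apriori} we obtain
\[
\|\tu(\cdot,t)\|_\infty\le C_4C(t_1)\eps+C_4\delta\,t_1^{-1/80},\qquad0\le t\le T,
\]
where $C_4\ge1$ does not depend on $t_1$, $T$ or $\delta$. Choose $t_1\ge t_*$ with $C_4t_1^{-1/80}\le\frac14$. Then put $\delta=4C_4C(t_1)\eps$, and take $\eps_0$ so small that $\delta\le\delta_1$. The a priori bound $\delta$ now implies the bound $\delta/2$. By continuity the solution is global, and \eqref{apriori} holds for every $T$.
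\end{proof}

\begin{remark}\label{param}
Let $Q$ depend continuously, in $C^\infty(\mathbb S^{d-1})$, on a parameter in a compact set, and let (H2) hold with a common $\theta$. Then all the constants above are independent of the parameter. It suffices to include the parameter in the covering argument of Lemma~\ref{uniform}.
\end{remark}

\section{Applications to planar and spreading fronts}\label{s5}

\subsection{Planar fronts}

\begin{proof}[Proof of Theorem~\ref{t2}]
The phase $\zeta=n\cdot x-ct$ is $(C_0,\rho)$-admissible for a fixed $C_0$ and every $\rho$. For $\eps>0$, Theorem~\ref{t1} with $\rho=\eps^{-10}$ gives the first assertion.

In the coordinates \eqref{chart}, $H$ depends only on $(y,t)$. Put $Z=\frac2c(e^{cH/2}-1)$, or $Z=H$ if $c=0$. By \eqref{HJ}, the bounded function $Z$ satisfies
\[
Z_t-\Phi:\nabla_y^2Z=O(t^{-81/80}).
\]
Suppose that the initial perturbation vanishes at infinity. By Duhamel's formula, so does the perturbation at each later time. Hence $Z(y,t_1)\to0$ as $|y|\to\infty$, for every $t_1\ge t_*$. The heat flow of such a function tends to zero uniformly. Therefore $\limsup_{t\to\infty}\|Z(\cdot,t)\|_\infty\lesssim t_1^{-1/80}$. We let $t_1\to\infty$ and use \eqref{profile}.
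\end{proof}

\subsection{Spreading fronts}

Here $c>0$ and $\cN=\bF$. By Lemma~\ref{uniform}, $\vp$ is convex with uniformly convex unit ball. For a function of $\xi$ that is homogeneous of degree one, two primes denote its Hessian restricted to $\xi^\perp$.

\begin{proposition}\label{drop}
Assume Hypotheses (H1)--(H2) with $\cN=\bF$ and $c>0$. Let the smooth support function $S_0$ range over a bounded subset of $C^{12}(\mathbb S^{d-1})$ on which $S_0''$ is uniformly positive definite. There are $\rho_1,\eps_1>0$ such that, if $\rho\ge\rho_1$ and $\|u_0-w(d_\rho)\|_\infty\le\eps_1$, then the solution is global and satisfies \eqref{wulff}.
\end{proposition}

\begin{proof}
\emph{Step 1: an admissible phase.} Define
\[
\Lambda(\xi,t)=\log\frac{\det(\rho S_0''+ct\vp'')}{\det(\rho S_0'')},\qquad S=\rho S_0+ct\vp-\frac{\vp\Lambda}c,\qquad\zeta^0(x,t)=\max_{n\in\bF}\big(n\cdot x-S(n,t)\big).
\]
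Then $\zeta^0(\cdot,0)=d_\rho$. On $\bF$ we have $\Lambda=(d-1)\log(\varrho/\rho)+O(1)$. The $\xi$-derivatives of $\Lambda$ are bounded, and each time derivative gains a factor $\varrho^{-1}$. Let $\rho$ be large, $\gamma>0$ small, and $|\tau|\le\gamma\varrho$. Then $\varrho^{-1}(S+\tau\vp)''$ is uniformly positive definite. So $S+\tau\vp$ is the support function of the smooth, uniformly convex body $\{\zeta^0\le\tau\}$. The map
\[
(n,\tau)\mapsto x=\nabla S(n,t)+\tau p(n)
\]
is a diffeomorphism onto $\{|\zeta^0|\le\gamma\varrho\}$. After lengths and times are divided by $\varrho$, this map and its inverse have uniformly bounded derivatives of the orders we need. In this region $\zeta^0=\tau$, $\nabla\zeta^0=n$ and $\zeta^0_t=-S_t(n,t)$. Differentiating the map gives
\begin{equation}\label{hess}
\big(\nabla^2S+\zeta^0\Phi\big)\nabla^2\zeta^0=I-p\otimes n .
\end{equation}
Consequently
\[
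\zeta^0_t+c=\operatorname{tr}\big[\vp''(\rho S_0''+ct\vp'')^{-1}\big],\qquad\Phi:\nabla^2\zeta^0=\operatorname{tr}\big[\vp''(S''+\zeta^0\vp'')^{-1}\big].
\]
The first trace is $O(\varrho^{-1})$, and its gradient in $x$ is $O(\varrho^{-2})$. Where $|\zeta^0|\le1$, the two traces differ by $O(\varrho^{-2}\log\varrho)$.

Let $\omega$ be smooth and nondecreasing, equal to the identity on $[-\frac12,\frac12]$, and locally constant outside $[-\frac34,\frac34]$. Then $\zeta=\gamma\varrho\,\omega(\zeta^0/\gamma\varrho)$ is $(C_0,\rho)$-admissible, with $C_0$ independent of $\rho$ and $S_0$, and $\zeta=\zeta^0$ in the tube. Also $w(\zeta(\cdot,0))-w(d_\rho)=O(e^{-\kappa\rho})$. So Theorem~\ref{t1} and Lemma~\ref{phase} apply for all time.

\smallskip
\emph{Step 2: convergence of the displacement.} From now on the constants may depend on $\rho$. Normal lines correspond bijectively to points $n\in\bF$. Thus $Z=e^{cH/2}$ has the form $Z(x,t)=\widehat Z(\nabla\zeta(x,t),t)$, where we take $\widehat Z$ homogeneous of degree zero. By \eqref{HJ}, $\cP Z=O(t^{-81/80})$ on $\Sigma_t$.

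By \eqref{hess}, the symmetric matrix $\Gamma=\nabla^2\zeta$ satisfies, on $\Sigma_t$,
\[
\Gamma=(ct)^{-1}\Gamma_0(n)+O(t^{-2}\log t),\qquad\text{where}\quad\Phi\Gamma_0=I-p\otimes n,\quad\Gamma_0p=\Gamma p=0 .
\]
The matrix $\Gamma_0$ is positive definite on $p^\perp=T_n\bF$, and $\Gamma_0\Phi\Gamma_0=\Gamma_0$. We have
\[
\nabla Z=\Gamma\nabla\widehat Z,\qquad\nabla^2Z=\Gamma\,\nabla^2\widehat Z\,\Gamma+O(t^{-2}|\nabla\widehat Z|),\qquad\nabla\zeta_t=O(t^{-2}).
\]
By Lemma~\ref{phase}, $|\nabla\widehat Z|\lesssim t/r$, and the restriction of $\nabla^2\widehat Z$ to $p^\perp$ is $O(t^2/r^2)$. Hence
\[
\cP Z=\widehat Z_t-(ct)^{-2}\,\Gamma_0:\nabla^2\widehat Z+O\big((tr)^{-1}+(tr^2)^{-1}\log t\big).
\]
The operator $\mathcal A=\Gamma_0:\nabla^2$ is a smooth, time-independent elliptic operator on the compact manifold $\bF$, with no term of order zero. It generates a strongly continuous contraction semigroup on $C(\bF)$. We have shown that $\widehat Z_t=(ct)^{-2}\mathcal A\widehat Z+F$ with $\|F\|_\infty\lesssim t^{-81/80}$. With $\tau(t)=-1/(c^2t)$ this gives
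\[
\widehat Z(t)=e^{(\tau(t)-\tau(t_*))\mathcal A}\widehat Z(t_*)+\int_{t_*}^te^{(\tau(t)-\tau(t'))\mathcal A}F(t')\rmd t' .
\]
The right-hand side converges in $C(\bF)$ as $t\to\infty$. Since $H$ is bounded, it follows that $H-H_\infty(\nabla\zeta)\to0$ uniformly, for some $H_\infty\in C(\bF)$.

\smallskip
\emph{Step 3: conclusion.} Uniformly on $\bF$ we have $S(n,t)=ct-\frac{d-1}c\log t+s_1(n)+o(1)$, with $s_1$ continuous. For $x\neq0$, let $n_x\in\bF$ be the unique point with $n_x\cdot x=\vp^\circ(x)$. It is a continuous function of $x/|x|$. Where $|\zeta|\le\sqrt t$ we have $x=ct\,(p(\nabla\zeta)+o(1))$, so $\nabla\zeta-n_x\to0$ uniformly. The definition of $\zeta^0$ gives
\[
\vp^\circ(x)-S(n_x,t)\le\zeta\le\vp^\circ(x)-S(\nabla\zeta,t).
\]
Therefore, in this region,
\[
\zeta-H=\vp^\circ(x)-ct+\frac{d-1}c\log t-s_1(n_x)-H_\infty(n_x)+o(1),
\]
and \eqref{wulff} follows there from \eqref{profile}. On all of $\R^d$ the function $\zeta^0$ differs from $\vp^\circ-ct+\frac{d-1}c\log t$ by a bounded amount. So where $|\zeta|\ge\sqrt t$, both terms in \eqref{wulff} are within $o(1)$ of the same constant, $0$ or $1$.
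\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $\eps_1$ be given by Proposition~\ref{drop} for a small $C^{12}$-neighborhood of $S_0$. Let $U(z,t)$ solve $U_t=U_{zz}+f(U)$ with datum $U_0$. By the theorem of Fife and McLeod \cite{FM}, there is $z_0$ such that $U(\cdot,t)-w(\cdot-ct-z_0)\to0$ uniformly as $t\to\infty$. Fix $T_0$ at which this difference is at most $\eps_1/3$.

Let $\zeta$ be the phase constructed above. For large $\rho$ we have $U_0(\zeta(\cdot,0))=U_0(d_\rho)$. The computation in Lemma~\ref{bulk} shows that the residual of $U(\zeta(x,0),t)$ in \eqref{eq} tends to zero uniformly on $\R^d\times[0,T_0]$ as $\rho\to\infty$. Here we use that the derivatives of $U$ are bounded, and that $U_{zz}\to0$ as $|z|\to\infty$ uniformly for $t\le T_0$. By Gronwall's inequality, for large $\rho$ and small $\eps_*$,
\[
\|u(\cdot,T_0)-w(d_\rho-cT_0-z_0)\|_\infty\le\eps_1 .
\]
The function $d_\rho-cT_0-z_0$ is the signed distance associated with the support function $S_0+\rho^{-1}(cT_0+z_0)\vp$. For large $\rho$ this support function lies in the chosen neighborhood. We apply Proposition~\ref{drop} starting from time $T_0$.
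\end{proof}

\begin{proof}[Proof of Corollary~\ref{c5}]
By Proposition~\ref{p4} and its proof, (H2) holds with $\cN=\bF$ and a common $\theta$ on a compact neighborhood of $(A_i^0,A_e^0)$. By Remark~\ref{param}, we can choose $\rho_1,\eps_1$ in Proposition~\ref{drop} that work for all these conductivities and all $S_0$ in a $C^{12}$-neighborhood of $|\xi|$.

Let $u^0$ solve $u_t=\Delta u+f(u)$ with datum $u_0$, and put $\rho(t)=ct-\frac{d-1}c\log t$. By \cite[Theorem 1.1]{RR}, there is a Lipschitz function $s_0$ on the sphere such that $u^0(x,t)-w(|x|-\rho(t)+s_0(x/|x|))\to0$ uniformly. Choose a smooth $\tilde s$ with $\|w'\|_\infty\|s_0-\tilde s\|_\infty\le\eps_1/4$. Put $\rho=\rho(T_0)$ and $S_0(\xi)=|\xi|\big(1-\rho^{-1}\tilde s(\xi/|\xi|)\big)$. For $\vp=|\xi|$, the difference
\[
d_\rho(x)-\big(|x|-\rho+\tilde s(x/|x|)\big)
\]
is bounded, is independent of $\rho$, and tends to zero as $|x|\to\infty$. So for $T_0$ large, $S_0$ lies in the chosen neighborhood, $\rho\ge\rho_1$, and $\|u^0(\cdot,T_0)-w(d_\rho)\|_\infty\le\eps_1/2$.

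Fix this $T_0$. The kernel $G_t$ depends continuously on the conductivities in $L^1$, and by scaling this holds uniformly in $t$. Hence $u(\cdot,T_0)$ depends continuously on them in $L^\infty$, and so does $w(d_\rho)$. Proposition~\ref{drop} therefore applies at time $T_0$ for all conductivities close enough to $(A_i^0,A_e^0)$.
\end{proof}

\section{Verification of the spectral hypothesis}\label{s6}

\begin{proof}[Proof of Proposition~\ref{p4}]
By Plancherel's theorem, $R(k)-\frac12(m_++m_-)$ has norm at most $\frac12(m_+-m_-)$ on $L^2$. By the bounded perturbation theorem, the growth bound of $e^{t\hA_n(k)}$ is at most
\[
-\tfrac12(m_++m_-)+\tfrac M2(m_+-m_-)\le-\tfrac12m_+\big((M+1)\varkappa(n)-(M-1)\big).
\]
Since $m_+(k)\ge R_n(0,k)\gtrsim|k|^2$, this proves the first assertion.

For $|k|=1$, the function $R_n(\xi_0,k)$ extends continuously to $\xi_0=\pm\infty$, with value $k\cdot\Phi k$. Hence $\varkappa$ is continuous in $n$ and in the conductivities. If $Q$ is quadratic, then $R_n=k\cdot\Phi k$ and $\varkappa\equiv1$. This proves (i).

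In case (ii) we have $k\cdot\Phi k>0$ for $k\neq0$, and $\vp(\xi)>|p\cdot\xi|$ unless $\xi$ is parallel to $n$. Hence $\varkappa>0$ on $\cN$, and it remains to show that $M\to1$ as $a\to\frac12$. For the cubic, $w=(1+e^{z/\sqrt2})^{-1}$ and $c=(1-2a)/\sqrt2$. With $\mathcal D=\partial_z+(1-2w)/\sqrt2$, a direct computation gives
\[
\hA_0=-\mathcal D^*\mathcal D+c\mathcal D,\qquad\mathcal D^*\mathcal D=-\partial_z^2+\tfrac12-\tfrac34\operatorname{sech}^2\big(z/2\sqrt2\big).
\]
This P\"oschl--Teller operator has spectrum $\{0,\frac38\}\cup[\frac12,\infty)$, and its kernel is spanned by $w'$. Let $\vartheta\in[0,\frac\pi2)$ be the angle between $w'$ and $\psi$ in $L^2$. If $v\perp\psi$, then the distance from $v$ to the span of $w'$ is at least $\cos\vartheta\,\|v\|$. Hence $\|\mathcal Dv\|\ge\sqrt{3/8}\,\cos\vartheta\,\|v\|$.

Suppose that $|c|\le\sqrt{3/8}\,\cos\vartheta$. Then $\hA_0$ is dissipative on the invariant subspace $\psi^\perp$. Decompose $v=v_0+v_1$, with $v_0$ a multiple of $w'$ and $v_1\perp\psi$. The quantity $\|v_0\|^2+\|v_1\|^2$ does not increase under $e^{t\hA_0}$, and the ratio of $\|v\|^2$ to it lies between $1-\sin\vartheta$ and $1+\sin\vartheta$. Therefore
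\begin{equation}\label{explicit}
M\le\Big(\frac{1+\sin\vartheta}{1-\sin\vartheta}\Big)^{1/2},\qquad\text{that is,}\qquad\frac{M-1}{M+1}\le\tan\frac\vartheta2 .
\end{equation}
As $a\to\frac12$ we have $c\to0$ and $\vartheta\to0$, proving (ii).
\end{proof}

\begin{remark}
The bound \eqref{explicit} is not confined to $a$ near $\frac12$. Substituting $w$ as the variable of integration gives
\[
\cos\vartheta=\frac{\mathrm B(2-\lambda,2+\lambda)}{\sqrt{\mathrm B(2,2)\,\mathrm B(2-2\lambda,2+2\lambda)}},\qquad\lambda=1-2a,
\]
where $\mathrm B$ is the Beta function. For $a=\frac14$ this equals $3\sqrt2\,\pi/16$, and the condition on $c$ holds. In that case (H2) is satisfied as soon as $\varkappa\ge0.31$ on $\cN$.
\end{remark}

\end{document}
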